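\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{MainTheorem}{Theorem \ref{main}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Convention}[Theorem]{Convention}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\Sb}{\overline{S}}
\newcommand{\Spp}{S^{p\wedge p^2}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{\bf The radical of $p$ as a maximal Cohen-Macaulay module over biradical extensions in mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\vspace{-0.5in}

\begin{abstract}
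\noindent Let $S$ be an unramified regular local ring of mixed characteristic $p\geq 3$, and let $f,g\in S$ be coprime square free elements that are $p$-th powers modulo $p$. Sridhar studied the integral closure $R$ of $S$ in the extension of degree $p^2$ generated by $p$-th roots of $f$ and $g$. He gave criteria for $R$ to be Cohen-Macaulay, and constructed a birational maximal Cohen-Macaulay module when $(p,f,g)$ has grade three. We give a short, elementary proof of his theorem, which also removes the hypothesis on the grade: if $R$ is not Cohen-Macaulay, then the ideal $\sqrt{pR}$ is a maximal Cohen-Macaulay module.
\\
\textbf{Classification Codes}: 13B22, 13C14, 13H05.
\end{abstract}

\section{Introduction}

Hochster \cite{Hoc73} asked whether every complete local domain has a finitely generated maximal Cohen-Macaulay (MCM) module. Counterexamples containing $\mathbb{C}$ have been announced in recent preprints (see the survey \cite{Ang26}), and in mixed characteristic such modules are known only for special classes of rings. The purpose of this article is to show that for one of these classes there is a very simple choice of module.

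Let $S$ be an unramified regular local ring with quotient field $L$, and let $R$ be its integral closure in a finite extension $K$ of $L$. By a theorem of Roberts \cite{Rob80}, $R$ is Cohen-Macaulay when $K/L$ is abelian of degree prime to the residue characteristic. In mixed characteristic $p$ this can fail when $p$ divides the degree \cite{Koh86}. Katz \cite{Kat99} studied the adjunction of one $p$-th root, and showed that $R$ is Cohen-Macaulay if the radicand is square free. Sridhar took up the case of two square free radicands, for $p=2$ in \cite{Sri21b} and for odd $p$ in \cite{Sri21a}. Katz and Sridhar \cite{KS23} later allowed any number of coprime square free radicands, provided that all of them are $p$-th powers modulo $p^2$.

Write $S^p$ and $\Spp$ for the sets of elements of $S$ that are $p$-th powers modulo $p$ and modulo $p^2$, respectively. Let $f,g\in S^p$ be square free with no common prime factor, units being allowed. Let $\omega^p=f$ and $\mu^p=g$, and suppose that $K=L(\omega,\mu)$ has degree $p^2$ over $L$. We prove the following.

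\begin{MainTheorem}
Let $(S,\m)$ be an unramified regular local ring of mixed characteristic $p\geq 3$, and put $Q=(p,f,g)\subseteq S$.
\begin{enumerate}
\item $R$ is Cohen-Macaulay in each of the following cases:
\begin{enumerate}
\item $S[\omega]$ or $S[\mu]$ is not integrally closed;
\item both are integrally closed, and $fg^i\notin\Spp$ for $1\leq i\leq p-1$.
\end{enumerate}
\item Suppose that both are integrally closed and that $fg\in\Spp$, or more generally that $fg^i\in\Spp\setminus pS$ for some $1\leq i\leq p-1$. Then $\pd_S R\leq 1$ and $\nu_S(R)\leq p^2+1$, and $R$ is Cohen-Macaulay exactly when $Q$ is two generated or $Q=S$.
\item $R$ always has a birational MCM module: either $R$ or $\sqrt{pR}$ is one.
\end{enumerate}
\end{MainTheorem}

This contains the main theorem of \cite{Sri21a} (Theorem 4.10 there), which has (2) for $i=1$ and the existence statement in (3) for $Q$ of grade three. Part (3) also settles the case left open in \cite[Remark 4.11]{Sri21a}.

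The proof in \cite{Sri21a} describes $R$ through its conductor into $S[\omega,\mu]$. It computes duals of ideals from Hilbert-Burch matrices, and obtains the depth of the module from two exact sequences and several inductive calculations with colon ideals. We need none of these steps. Apart from one easy case, everything is read off from a single polynomial over a discrete valuation ring, taken modulo the square of the uniformizer. This polynomial defines an $S$-free subring $T\subseteq R$, which at the prime over $p$ is either regular or has a node. The maximal ideal of a node is also an ideal of its normalization. In the second case, therefore, the kernel of a surjection $T\to S/pS$ is an ideal of $R$, and such a kernel is $S$-free.

Several of the objects we use come from earlier work. The bases in \ref{both} and \ref{basis}, the fraction $t$, and (for $i=1$) the extra generator and the resolution in \ref{resolution} all occur in \cite{Sri21a}. Lemma \ref{one} and the model for the quadratic element in \ref{node} are due to Katz \cite[Lemma 3.2]{Kat99}. Proposition \ref{both} is a case of the main theorem of \cite{KS23}, and the rescaling that proves it here appears in \cite[Section 4]{KS25}, with $\zeta_p-1$ in place of $p^{1/(p-1)}$. We prove all of these statements, using only the textbook facts in \ref{facts}.

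Section 2 fixes notation and reduces the computation of $R$ to the prime $pS$. Section 3 treats the case where both radicands lie in $\Spp$, constructs $T$ in the other cases, and gives a condition for $R=T$. Section 4 treats the node and completes the proof.

\section{Preliminaries}

\begin{Convention}\label{setup}
Throughout, $(S,\m)$ is a regular local ring of characteristic zero, and $p\geq 3$ is a prime number with $p\in\m\setminus\m^2$. Thus $\Sb=S/pS$ is regular, hence factorial. Let $V=S_{pS}$, with valuation $\ord$ and residue field $k=\operatorname{Frac}(\Sb)$. Bars denote images in $k$, the letter $Z$ is an indeterminate, and $\nu_S$ is the minimal number of generators over $S$.

We keep $f,g,\omega,\mu,L,K,R$ as in the introduction. (The condition $[K:L]=p^2$ is automatic for non-units. Say $p\nmid g$. Then $Z^p-f$ is Eisenstein at a prime factor of $f$, and $Z^p-g$ is Eisenstein at a prime of $L(\omega)$ over a prime factor of $g$, the latter being unramified.) Let $R_V$ be the integral closure of $V$ in $K$, and write
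\[
f=h_1^p+pa,\qquad g=h_2^p+pb,\qquad x=\omega-h_1,\qquad y=\mu-h_2,
\]
with $h_1,h_2,a,b\in S$. Since $f$ and $g$ are coprime and square free,
\begin{equation}\label{pairs}
\text{none of the pairs }\{h_1,h_2\},\ \{h_1,a\},\ \{h_2,b\}\text{ is contained in }pS.
\end{equation}
The ring $A=S[\omega,\mu]$ has the $S$-basis $x^my^n$, where here and below $0\leq m,n\leq p-1$. By the binomial theorem there are $\phi,\psi\in S[Z]$ of degree at most $p-3$ with
\begin{equation}\label{binomial}
x^p=p\bigl(a-h_1^{p-1}x+x^2\phi(x)\bigr),\qquad y^p=p\bigl(b-h_2^{p-1}y+y^2\psi(y)\bigr).
\end{equation}
\end{Convention}

\begin{Remark}\label{facts}
We use the following standard facts.
\begin{enumerate}
\item $R$ is finite over $S$, and it is Cohen-Macaulay if and only if it is $S$-free. A nonzero finite $R$-module that is $S$-free is MCM. It is called \emph{birational} if it is an $R$-submodule of $K$.
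\item Adjoining a root of an Eisenstein polynomial to a discrete valuation ring (DVR) gives a DVR with the same residue field, and the root is a uniformizer.
\item An \'etale algebra over a normal ring is normal. This applies to $B[Z]/(F)$ when $F\in B[Z]$ is monic and is separable modulo every maximal ideal of $B$.
\end{enumerate}
\end{Remark}

\begin{Lemma}\label{away}
The rings $S[\omega][1/p]$ and $A[1/p]$ are integrally closed, and $R=A[1/p]\cap R_V$.
\end{Lemma}

\begin{proof}
Both rings are free over $S[1/p]$, so it suffices to check normality after localizing at a height one prime $\q\neq pS$ of $S$. Each of $Z^p-f$ and $Z^p-g$ is either Eisenstein over $S_\q$ or separable modulo $\q$, and at least one is separable. Now apply \ref{facts}, adjoining a root of a separable one last. Finally, since $S=S[1/p]\cap V$, an element of $K$ is integral over $S$ if and only if it is integral over $S[1/p]$ and over $V$, as its minimal polynomial shows.
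\end{proof}

\begin{Lemma}\label{one}
Let $\pi$ be a root of $Z^{p-1}-p$.
\begin{enumerate}
\item If $a\notin pS$, then $V[x]$ is a DVR with uniformizer $x$ and residue field $k$, and $S[\omega]$ is integrally closed.
\item If $a\in pS$, then $x/\pi$ satisfies a monic polynomial of degree $p$ over $V[\pi]$ that is separable modulo $\pi$, and $S[\omega]$ is not integrally closed.
\end{enumerate}
The same holds for $b$, $y$ and $\mu$.
\end{Lemma}

\begin{proof}
In (1), the equation \eqref{binomial} for $x$ is Eisenstein, and $S[\omega]=S[\omega][1/p]\cap V[x]$. In (2), dividing that equation by $\pi^p=p\pi$ shows that $x/\pi$ is a root of
\[
Z^p+h_1^{p-1}Z-\pi Z^2\phi(\pi Z)-a/\pi .
\]
Modulo $\pi$ the derivative is $\bar h_1^{p-1}$, which is nonzero by \eqref{pairs}. Hence $x^{p-1}/p=(x/\pi)^{p-1}$ lies in $A[1/p]\cap R_V=R$, and it does not lie in $S[\omega]$.
\end{proof}

\section{Free integral closures}

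In this section we find $R$ in the cases where it has a basis of monomials in $x$ and $y$ divided by powers of $p$, and in which no node has to be resolved.

\begin{Proposition}\label{both}
If $a,b\in pS$, then the elements $x^my^n/p^{\lfloor (m+n)/(p-1)\rfloor}$ form an $S$-basis of $R$.
\end{Proposition}

\begin{proof}
As $p-1$ is prime to $p^2$, the $x^my^n$ are a basis of $K(\pi)$ over $L(\pi)$. By \ref{one}(2), the ring $V[\pi][x/\pi,y/\pi]$ is then free on the $x^my^n/\pi^{m+n}$ and \'etale over the DVR $V[\pi]$. So it is the integral closure of $V$ in $K(\pi)$. Consequently $\sum\lambda_{mn}x^my^n$, with $\lambda_{mn}\in L$, lies in $R_V$ if and only if $(p-1)\ord(\lambda_{mn})+m+n\geq 0$ for all $m,n$. Now use \ref{away}.
\end{proof}

\begin{Convention}\label{blowup}
By symmetry the remaining case is $a\notin pS$, which we assume from here through \ref{resolution}. Then $W=V[x]$ is a DVR with $p\in x^2W$, and
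\[
u:=x^p/p\equiv a-h_1^{p-1}x \pmod{x^2W}
\]
is a unit of $W$. Put $t=y/x$. Since $y^p/p=ut^p$, equation \eqref{binomial} shows that $t$ is a root of
\[
\Phi(Z)=uZ^p-b+h_2^{p-1}xZ-x^2Z^2\psi(xZ)\in W[Z].
\]
This polynomial has degree $p=[K:L(x)]$, and its leading coefficient is a unit. Thus
\[
D:=W[t]\cong W[Z]/(\Phi)
\]
is a subring of $R_V$ that contains $A$ and has the $W$-basis $1,t,\dots,t^{p-1}$. Put $T=A[1/p]\cap D$, a subring of $R$.
\end{Convention}

\begin{Lemma}\label{basis}
The elements $\theta_{mn}=x^my^n/p^{\lfloor (m+n)/p\rfloor}$ form a $V$-basis of $D$ and an $S$-basis of $T$.
\end{Lemma}

\begin{proof}
For $\lambda_{mn}\in L$ we have $\sum\lambda_{mn}x^my^n=\sum_n\bigl(\sum_m\lambda_{mn}x^{m+n}\bigr)t^n$. This lies in $D$ if and only if each inner sum lies in $W$. The nonzero terms of an inner sum have $x$-adic values $p\ord(\lambda_{mn})+m+n$, which are distinct modulo $p$. So the condition is that all these values be nonnegative, that is, $\ord(\lambda_{mn})\geq-\lfloor (m+n)/p\rfloor$.
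\end{proof}

The rest of the argument depends on whether there is an $r\in V$ with
\begin{equation}\label{system}
ar^p\equiv b\qquad\text{and}\qquad h_1^{p-1}r^p\equiv h_2^{p-1}r\pmod{pV}.
\end{equation}
Indeed, if $r\in V$ satisfies the first congruence, then $p\in x^2W$ gives
\begin{equation}\label{shift}
\Phi(Z+r)\equiv uZ^p+h_2^{p-1}xZ+\bigl(h_2^{p-1}r-h_1^{p-1}r^p\bigr)x\pmod{x^2W[Z]}.
\end{equation}

\begin{Proposition}\label{regular}
If \eqref{system} has no solution, then $R=T$. In particular, $R$ is $S$-free.
\end{Proposition}

\begin{proof}
If $\bar b/\bar a$ is not a $p$-th power in $k$, then $D/xD=k[Z]/(\bar aZ^p-\bar b)$ is a field, so $D$ is a DVR. Otherwise some $r$ satisfies the first congruence but not the second. Then $u^{-1}\Phi(Z+r)$ is Eisenstein by \eqref{shift}, and again $D$ is a DVR. Hence $D=R_V$, and $T=R$ by \ref{away}.
\end{proof}

\begin{Lemma}\label{solutions}
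If $b\in pS$, then $r=0$ solves \eqref{system}. If $b\notin pS$, then \eqref{system} is solvable if and only if $fg^i\in\Spp\setminus pS$ for some $1\leq i\leq p-1$, and in that case $r=-h_2/(ih_1)$ is a solution. Whenever there is a solution, $h_2\notin pS$.
\end{Lemma}

\begin{proof}
If $b\in pS$, then $r=0$ is clearly a solution, and $h_2\notin pS$ by \eqref{pairs}. Let $b\notin pS$. A solution must be a unit, so the second congruence becomes $(h_1r)^{p-1}\equiv h_2^{p-1}$. By \eqref{pairs}, this says that $h_1,h_2\notin pS$ (equivalently $p\nmid fg$) and $r\equiv-h_2/(ih_1)$ for some $1\leq i\leq p-1$. For this $r$, the first congruence reads $ah_2^p+ibh_1^p\in pS$. On the other hand,
\[
fg^i\equiv (h_1h_2^i)^p+p\,h_2^{p(i-1)}\bigl(ah_2^p+ibh_1^p\bigr)\pmod{p^2S}.
\]
It remains to note that an element $h^p+pw$, with $h,w\in S$, lies in $\Spp$ only if $w\in pS$. This holds because $z^p\equiv h^p \pmod p$ forces $z\equiv h\pmod p$, and hence $z^p\equiv h^p\pmod{p^2}$.
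\end{proof}

\section{A birational MCM module}

We turn to the case where \eqref{system} has a solution, which includes every case in which $R$ is not Cohen-Macaulay.

\begin{Convention}\label{nodeconv}
Fix a solution $r$ of \eqref{system}. Only $\bar r$ matters, so we may take $r=e/c$, where $c,e\in S$, $c\notin pS$, and $\bar c,\bar e$ are coprime in $\Sb$. If $\bar r=0$, take $c=1$ and $e=0$. Put $s=t-r$ and $v=h_2^{p-1}$; the latter is a unit of $V$ by \ref{solutions}. By \eqref{shift}, $D/xD\cong k[Z]/(Z^p)$, so $D$ is local with maximal ideal $\n=(x,s)$ and residue field $k$. Also by \eqref{shift},
\begin{equation}\label{nodeeq}
us^p+vxs=x^2d\qquad\text{for some }d\in D.
\end{equation}
Finally, put $\tau=us^{p-1}/x=(y-rx)^{p-1}/p$.
\end{Convention}

\begin{Lemma}\label{node}
$R_V=D+V\tau$, and $\n=\sqrt{pR_V}$.
\end{Lemma}

\begin{proof}
The definition of $\tau$ and \eqref{nodeeq} give
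\begin{equation}\label{three}
x\tau=us^{p-1},\qquad s(\tau+v)=xd,\qquad \tau(\tau+v)=us^{p-2}d.
\end{equation}
The third equation shows that $E=D+D\tau$ is a ring. The first two show that $\tau\n\subseteq\n$. So $\n$ is an ideal of $E$, and $E=D+V\tau$ because $D=V+\n$. Since $p\geq 3$ we have $\tau(\tau+v)\in\n$, so $E/\n$ is a quotient of $k[Z]/(Z(Z+\bar v))\cong k\times k$. As $\n$ is nilpotent modulo $p$, it follows that $\n=\sqrt{pE}$, and that every maximal ideal of $E$ is $(x,s,\tau)$ or $(x,s,\tau+v)$.

At $(x,s,\tau)$ the element $\tau+v$ is a unit, so \eqref{three} gives $s\in(x)$ and $\tau\in(s)$. At $(x,s,\tau+v)$ the element $\tau$ is a unit, so \eqref{three} gives $x\in(s)$ and $\tau+v\in(s)$. Thus each maximal ideal of $E$ is locally principal. Hence $E$ is normal, and $E=R_V$.
\end{proof}

\begin{Proposition}\label{radical}
The ideal $\sqrt{pR}$ is $S$-free.
\end{Proposition}

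\begin{proof}
Put $N=\sqrt{pR}$. By \ref{away} we have $pR=R\cap pR_V$, so $N=R\cap\n$ by \ref{node}. Since $R\subseteq A[1/p]$ and $\n\subseteq D$, this ideal lies in $T$, and $N=T\cap\n$. Therefore
\[
\Sb\subseteq T/N\subseteq D/\n=k.
\]
But $T/N$ is finite over $\Sb$, which is integrally closed in $k$. So $T/N=\Sb$. Recall that $\theta_{00}=1$, and for $(m,n)\neq(0,0)$ choose $\sigma_{mn}\in S$ with $\theta_{mn}-\sigma_{mn}\in N$. These differences together with $1$ form a basis of $T$. Together with $p$, they form a basis of $N$.
\end{proof}

\begin{Proposition}\label{resolution}
Let $\epsilon=(cy-ex)^{p-1}/p$. There is an exact sequence of $S$-modules
\[
0\longrightarrow S\xrightarrow{\ 1\mapsto(p\epsilon,\,-p)\ }T\oplus S\xrightarrow{\ (\delta,\lambda)\mapsto\delta+\lambda\epsilon\ }R\longrightarrow 0 .
\]
Hence $\pd_SR\leq 1$ and $\nu_S(R)\leq p^2+1$. Moreover, $R$ is $S$-free if and only if $c$ or $e$ is a unit of $S$.
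\end{Proposition}

\begin{proof}
Since $\epsilon=c^{p-1}\tau$, we have $R_V=D+V\epsilon$ and $\epsilon\in A[1/p]\cap R_V=R$. In the basis of \ref{basis},
\begin{equation}\label{coordinates}
p\epsilon=\sum_{m+n=p-1}\binom{p-1}{m}(-e)^mc^n\,\theta_{mn}\in T.
\end{equation}
Let $z\in R$, and write $z=\delta+\lambda\epsilon$ with $\delta\in D$ and $\lambda\in V$. Then $pz\in A[1/p]\cap D=T$. Reducing the coordinates of $pz$ at $\theta_{0,p-1}$ and $\theta_{p-1,0}$ modulo $p$, we find that $\bar\lambda\bar c^{p-1}$ and $\bar\lambda\bar e^{p-1}$ lie in $\Sb$. As $\bar c,\bar e$ are coprime, $\bar\lambda\in\Sb$. Since $pV\epsilon\subseteq D$, we may therefore take $\lambda\in S$, and then $\delta=z-\lambda\epsilon\in A[1/p]\cap D=T$. This proves surjectivity.

If $\lambda\in S$ and $\lambda\epsilon\in T$, then $\lambda c^{p-1}/p\in S$ by \eqref{coordinates}, so $\lambda\in pS$. This gives exactness in the middle. The cokernel $R$ is free if and only if some coordinate of $(p\epsilon,-p)$ is a unit. By \eqref{coordinates}, this happens if and only if $c$ or $e$ is a unit.
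\end{proof}

We now drop the assumptions of \ref{blowup} and \ref{nodeconv}.

\begin{Theorem}\label{main}
In the setting of \ref{setup}, put $Q=(p,f,g)\subseteq S$.
\begin{enumerate}
\item $R$ is Cohen-Macaulay in each of the following cases:
\begin{enumerate}
\item $S[\omega]$ or $S[\mu]$ is not integrally closed;
\item both are integrally closed, and $fg^i\notin\Spp$ for $1\leq i\leq p-1$.
\end{enumerate}
\item Suppose that both are integrally closed and that $fg\in\Spp$, or more generally that $fg^i\in\Spp\setminus pS$ for some $1\leq i\leq p-1$. Then $\pd_S R\leq 1$ and $\nu_S(R)\leq p^2+1$, and $R$ is Cohen-Macaulay exactly when $Q$ is two generated or $Q=S$.
\item $R$ always has a birational MCM module: either $R$ or $\sqrt{pR}$ is one.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) In case (a), $a$ or $b$ lies in $pS$ by \ref{one}. If both do, apply \ref{both}. If not, we may assume $a\notin pS$ and $b\in pS$. Then $r=0$ solves \eqref{system}, and $R$ is free by \ref{resolution} with $c=1$. In case (b), $a,b\notin pS$ by \ref{one}, so $R$ is free by \ref{solutions} and \ref{regular}.

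(2) An element of $\Spp\cap pS$ is divisible by $p^2$, while $fg$ is square free. So the first hypothesis is indeed the case $i=1$ of the second. By \ref{one} and \ref{solutions}, $a\notin pS$ and $-h_2/(ih_1)$ solves \eqref{system}. Thus \ref{resolution} applies and gives the two bounds. As $\bar e/\bar c=-\bar h_2/(i\bar h_1)$ is in lowest terms, $\bar h_1=z\bar c$ and $\bar h_2=-iz\bar e$ for some nonzero $z\in\Sb$. Hence
\[
Q/pS=(\bar h_1^p,\bar h_2^p)=z^p(\bar c^p,\bar e^p).
\]
Since $\Sb$ is local and $\bar c,\bar e$ are coprime, this ideal is principal if and only if $c$ or $e$ is a unit, that is, if and only if $R$ is Cohen-Macaulay. Since $p\notin\m^2$, it is principal if and only if $Q$ is two generated or $Q=S$.

(3) If $a,b\in pS$, then $R$ is free by \ref{both}. Otherwise we may assume $a\notin pS$. Then $R$ is free by \ref{regular} if \eqref{system} has no solution, and $\sqrt{pR}$ is free by \ref{radical} if it has one.
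\end{proof}

\begin{Example}
The following pair is taken from \cite[Example 4.8]{Sri21a}:
\[
S=\mathbb{Z}[X,Y]_{(p,X,Y)},\qquad f=(1-p)X^{2p}+p^2,\qquad g=(1+p)(XY)^p+p^2 .
\]
Here $Q=(p,X^{2p},X^pY^p)$ has grade two and needs three generators, so \cite[Theorem 4.10]{Sri21a} provides no MCM module. With $h_1=X^2$ and $h_2=XY$ we have $\bar a=-X^{2p}$ and $r=-Y/X$, and $R$ is not Cohen-Macaulay. Now $\theta_{mn}\in xD$ unless $m+n\in\{0,p\}$, and $\theta_{p-n,n}=ut^n\equiv ar^n \pmod{\n}$. So the MCM module $\sqrt{pR}$ has the $S$-basis
\[
p,\qquad \theta_{mn}\quad(m+n\neq 0,p),\qquad \theta_{p-n,n}+(-1)^nX^{2p-n}Y^n\quad(1\leq n\leq p-1).
\]
\end{Example}

\begin{Remark}
We compare $N=\sqrt{pR}$ with the module of \cite{Sri21a}; this is not used above. In the situation of \ref{main}(2), that module is $(A:_KIP)$, where $P=(p,x,y)A$ and $I=pA+(\omega\mu^i-h_1h_2^i)P^{p-2}$. By the proof of \cite[Lemma 4.3]{Sri21a}, $I_P$ is an ideal of $R_V$. We have $PR_V=xR_V$ and $\omega\mu^i-h_1h_2^i\equiv ih_1h_2^{i-1}xs\pmod{x^2D}$. Hence $I_P=x^{p-1}\n$ and $(IP)_P=p\n$. So $IP$ and $pN$ agree in codimension one, and
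\[
(A:_KIP)\cong\Hom_A(N,A)\cong\Hom_S(N,S).
\]
Thus Sridhar's module is the $S$-dual of $\sqrt{pR}$, and it too is MCM whatever the grade of $Q$.
\end{Remark}

\end{document}
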